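\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}\,}
\newcommand\Prob{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\renewcommand\epsilon{\varepsilon}

\title{Repulsion in the Deffuant model on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Deffuant model with attraction and repulsion, two neighbors who meet move their opinions closer together if these differ by at most a threshold, and further apart otherwise. Lanchier and Mercer showed that on $\Z$ arbitrarily weak repulsion rules out consensus for every non-trivial threshold. We prove that the same is true on $\Z^d$ for all $d$, and on every infinite connected bipartite graph of bounded degree. On $\Z^d$ we also identify the speed of divergence: the opinions of any two neighbors are $e^{(\lambda+o(1))t}$ apart at time $t$, in probability. Here $\lambda>0$ is the growth rate of a dual linear system, and it depends neither on the threshold nor on the strength of the attraction.
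\end{abstract}

\section{Introduction}

Picture a town whose residents all hold a position on one political question and discuss it with their neighbors from time to time. Two neighbors with similar views part a little closer than they met. Two neighbors who are far apart quarrel, and each of them retreats a little further. If nearly all pairs start out close enough to compromise and quarrels have only a tiny effect, one might hope that the town calms down eventually.

To make this precise, let $G=(V,E)$ be an infinite, connected, simple graph with maximal degree $D<\infty$. Fix a threshold $\theta\in(0,2)$, an attraction parameter $\mu_-\in[0,\frac12]$ and a repulsion parameter $\mu_+>0$. The initial opinions $\{\eta_0(x)\}_{x\in V}$ are i.i.d.\ uniform on $[-1,1]$. The edges carry independent unit rate Poisson processes, whose points we call \emph{rings}. If $\langle x,y\rangle$ rings at time $t$, with $\eta_{t-}(x)=a$ and $\eta_{t-}(y)=b$, then
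\begin{equation}\label{update}
\big(\eta_t(x),\eta_t(y)\big)=
\begin{cases}
\big(a+\mu_-(b-a),\ b+\mu_-(a-b)\big)&\text{if }|a-b|\le\theta,\\
\big(a-\mu_+(b-a),\ b-\mu_+(a-b)\big)&\text{if }|a-b|>\theta,
\end{cases}
\end{equation}
and all other opinions are kept. Opinions may leave $[-1,1]$.

The probability that some self-avoiding path of $r$ edges from a given vertex has its edges ring one after the other during $[0,t]$ is at most
\begin{equation}\label{range}
(Dt)^r/r!,
\end{equation}
and the same holds for the reversed order. So almost surely each $\eta_t(x)$ is determined by finitely many rings, and the process is well defined from any starting configuration in $\R^V$.

\begin{definition}
The \emph{gap} across the edge $\langle x,y\rangle$ at time $t$ is $|\eta_t(x)-\eta_t(y)|$. We speak of \emph{weak consensus} if the gap across every edge tends to $0$ as $t\to\infty$.
\end{definition}

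For $\mu_+=0$ and $\mu_->0$, rule (\ref{update}) is the model of Deffuant et al.\ \cite{DNAW}. On $\Z$ it has a phase transition at $\theta=1$, in our normalization, as proved by Lanchier \cite{L} and again by H\"aggstr\"om \cite{H}. On $\Z^d$, H\"aggstr\"om and Hirscher \cite{HH} established weak consensus for $\theta>\frac32$. Lanchier and Mercer \cite{LM} studied the model with $\mu_+>0$ and found that on $\Z$ the phase transition disappears: there is discordance for every $\theta<2$, however small $\mu_+$ is. Their theorem is one-dimensional, and to our knowledge the question has remained open for all $d\ge2$. One difficulty is that on $\Z^d$ a gap is enlarged by the rings of one edge but can be worn down by those of $4d-2$ others.

Section \ref{dualsec} relates the model on a bipartite graph to a linear procedure with non-negative weights. This adapts the duality for pairwise averaging from \cite{H}, in the form for general graphs given in \cite[Lemma 2.1]{HHwater}. The linear procedure has a growth rate $\lambda>0$ that depends on $G$ and $\mu_+$ only.

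The duality writes a gap as a sum of huge terms of both signs, and the main task is to show that these do not cancel. We do so in Section \ref{ampsec}. We insert a few extra rings, which hardly changes the law of the process but moves the final gap monotonically in large steps. This is an adaptive relative of Erd\H{o}s' argument for the Littlewood--Offord problem \cite{E}.

Section \ref{longsec} contains the two main results. On every bipartite $G$, the gap across each fixed edge grows at exponential rate at least $\lambda$, so weak consensus has probability $0$ (Theorem \ref{main}). On $\Z^d$ this rate is exact (Theorem \ref{lattice}): for all neighbors $x,y$,
$$\frac1t\,\log|\eta_t(x)-\eta_t(y)|\longrightarrow\lambda\quad\text{in probability}.$$
The exact rate appears to be new even for $d=1$.

\section{Connection to a linear procedure}\label{dualsec}

From now on $G$ is bipartite, and we write $\mu=\mu_+$ and $m=\min\{\mu,1\}$. Put $\zeta_t(x)=\eta_t(x)$ on one vertex class and $\zeta_t(x)=-\eta_t(x)$ on the other. For $e=\langle x,y\rangle$ let
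$$g_t(e)=\zeta_t(x)+\zeta_t(y),$$
so that $|g_t(e)|$ is the gap across $e$. In these variables, a ring on $e$ at time $t$ adds the same amount $F(g_{t-}(e))$ to both $\zeta(x)$ and $\zeta(y)$, where
\begin{equation}\label{F}
F(g)=\begin{cases}-\mu_-\,g&\text{if }|g|\le\theta,\\ \mu\, g&\text{if }|g|>\theta.\end{cases}
\end{equation}
In particular, $|F(g)-\mu g|\le(\mu+\mu_-)\,\theta$ for all $g$. Dropping this bounded term leads to the following procedure.

\begin{definition}
At time $s$, give content $1$ to the vertex $x$ and content $0$ to all others. Whenever an edge rings, add $\mu$ times the joint content of its two endpoints to each of them. Let $p_{s,t}(x,y)$ be the content of $y$ after the rings in $(s,t]$, and set
$$\lambda=\lambda(G,\mu)=\sup_{t>0}\ \inf_{x\in V}\ \frac1t\,\E\log p_{0,t}(x,x).$$
\end{definition}

This is a linear system in the sense of \cite[Chapter IX]{Lig}, and $\lambda$ is the analogue of the free energy of a directed polymer \cite{C}. We need no results from these theories.

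A ring on the edge $f$ acts by the symmetric non-negative matrix $A_f=I+\mu\one_f\one_f^{\sf T}$, where $\one_f$ is the indicator of the two endpoints. Hence contents never decrease, and
\begin{equation}\label{super}
p_{s,u}(x,z)\ge p_{s,t}(x,y)\,p_{t,u}(y,z)\qquad\text{for }s\le t\le u.
\end{equation}
By the symmetry of $A_f$, the function $x\mapsto p_{s,t}(x,y)$ arises from the same procedure, started at $y$ and run backwards through the rings in $(s,t]$. The total content has drift at most $2\mu D$ times its current value, so
\begin{equation}\label{mass}
\E\sum_{z}p_{0,t}(x,z)\le e^{2\mu Dt}.
\end{equation}

For a target edge $e=\langle y_1,y_2\rangle$ and a final time $T$, define the \emph{dual profile}
$$\xi_s(x)=p_{s,T}(x,y_1)+p_{s,T}(x,y_2),\qquad 0\le s\le T.$$
We write $|\xi_s|=\sum_x\xi_s(x)$, and $\xi_s(f)$ for the sum of $\xi_s$ over the endpoints of an edge $f$. The profile $\xi_s$ has finite support, depends only on the rings in $(s,T]$ and is non-increasing in $s$. By time reversal and (\ref{mass}), $\E|\xi_0|\le2e^{2\mu DT}$.

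\begin{lemma}\label{dual}
Let $C_0=(\mu+\mu_-)\theta/(2\mu)$. For every starting configuration and all $s\in[0,T]$,
$$\Big|g_T(e)-\sum_{x\in V}\xi_s(x)\,\zeta_s(x)\Big|\le C_0\,|\xi_s|.$$
\end{lemma}

\begin{proof}
Suppose that $f$ rings at time $r\in(s,T]$. Then $\xi_{r-}=A_f\xi_r$ and, by (\ref{F}),
$$\zeta_r=A_f\zeta_{r-}+\rho\,\one_f\qquad\text{with }|\rho|\le(\mu+\mu_-)\theta.$$
As $A_f$ is symmetric, $\sum_x\xi(x)\zeta(x)$ changes by $\rho\,\xi_r(f)$ at time $r$. On the other hand, $|\xi_{r-}|-|\xi_r|=2\mu\,\xi_r(f)$. The change is therefore at most $C_0(|\xi_{r-}|-|\xi_r|)$ in absolute value. Only finitely many rings have $\xi_r(f)>0$. Summing over them and using $\xi_T=\one_e$ gives the claim.
\end{proof}

The next lemma collects the lower bounds on the weights that we will use.

\begin{lemma}\label{weights}
\begin{enumerate}[(a)]
\item If $D_{\min}$ is the minimal degree of $G$, then $D_{\min}\log(1+\mu)\le\lambda\le2\mu D$.
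\item For every $c\in(0,\lambda)$ there are $b,t_*>0$ such that, for all $x\in V$ and $t\ge t_*$,
$$\Prob\big(p_{0,t}(x,x)<e^{ct}\big)\le e^{-bt}.$$
\item If $x$ and $y$ are at distance $r$, then $\Prob(p_{0,t}(x,y)<m^r)\le2^re^{-t/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each ring on an edge at $x$ multiplies the content of $x$ by at least $1+\mu$. The upper bound follows from (\ref{mass}) and Jensen's inequality.

(b) Choose $c<c'<c''$ and $u>0$ such that $\E\log p_{0,u}(x,x)\ge c''u$ for all $x$. The variables $L_i=\log p_{(i-1)u,iu}(x,x)$ are i.i.d.\ and non-negative, and $\E L_i^2\le2\,\E e^{L_i}\le2e^{2\mu Du}$. For small $\gamma>0$, not depending on $x$, we thus have
$$\E e^{-\gamma L_i}\le1-\gamma c''u+\gamma^2e^{2\mu Du}\le e^{-\gamma c'u}.$$
By (\ref{super}), $\log p_{0,t}(x,x)\ge\sum_{i\le t/u}L_i$. Markov's inequality now bounds the probability in question by $e^{\gamma c'u-\gamma(c'-c)t}$.

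(c) Fix a shortest path from $x$ to $y$. If its edges ring one after the other during $(0,t]$, then $p_{0,t}(x,y)\ge\mu^r\ge m^r$. This fails with probability $\Prob(N<r)$, where $N$ is Poisson with mean $t$, and $\Prob(N<r)\le2^r\,\E2^{-N}=2^re^{-t/2}$.
\end{proof}

\section{Amplification of a large gap}\label{ampsec}

In this section we show that one large gap is very likely to be amplified at rate almost $\lambda$. Nothing is assumed about the other opinions, which may well be far larger. Set $\beta=2\mu D+2$, and let the distance of two edges be the smallest distance between their endpoints.

\begin{proposition}\label{amp}
For every $c\in(0,\lambda)$ there are $\epsilon>0$ and $T_*<\infty$ with the following property. Let $T\ge T_*$ and $K\ge e^{\beta T}$, and let $e_0,e$ be edges at distance at most $\epsilon T$. Then, for every deterministic starting configuration with $|g_0(e_0)|\ge K$,
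$$\Prob\big(|g_T(e)|<Ke^{cT}\big)\le T^{-1/6}.$$
\end{proposition}

Two preparations precede the proof. The first locates a large gap during an initial period of time, and the second allows us to add rings at that location.

\subsection{Following a gap}

The idea of following a large gap from edge to edge goes back to \cite{LM}. For us a crude rule will do, under which the gap may shrink exponentially.

Start with $Y_0=e_0$. Call a ring at time $t$ a \emph{step} if it occurs on an edge $f\ne Y_{t-}$ that shares a vertex with $Y_{t-}$. If this ring reduces the gap across $Y_{t-}$ to less than half of its previous value, put $Y_t=f$. In all other cases $Y$ does not move. Let $N_t$ be the number of steps up to time $t$.

\begin{lemma}\label{track}
Suppose that $|g_0(e_0)|\ge K$ and $K2^{-n}>\theta$. Then $|g_t(Y_t)|\ge K2^{-N_t}$ as long as $N_t\le n$. Furthermore,
$$\Prob\big(N_{n/(4D)}>n\big)\le e^{-n/6}.$$
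\end{lemma}

\begin{proof}
We argue inductively, so let the tracked gap have size $a>\theta$. A ring on the tracked edge multiplies it by $1+2\mu$. A step without a move leaves at least $a/2$. If a step on $f$ causes a move, then $|F(g_{t-}(f))|>a/2>\mu_-\theta$. That ring was therefore repulsive, with $\mu|g_{t-}(f)|>a/2$, and $|g_t(f)|=(1+2\mu)|g_{t-}(f)|>a$.

Steps occur at rate at most $2D$, whence $\E2^{N_t}\le e^{2Dt}$. The stated probability is thus at most $2^{-n}e^{n/2}\le e^{-n/6}$.
\end{proof}

\subsection{Extra rings}

Fix the starting configuration and $n$, and let $\omega$ denote the set of all rings, viewed as pairs (time, edge). Let $\sigma_s$ be the sign of $g_{s-}(Y_{s-})$ if $N_{s-}\le n$, and let $\sigma_s=0$ otherwise. Both $\sigma_s$ and $Y_{s-}$ depend only on the rings strictly before $s$.

\begin{definition}
Let $I$ be a time interval and $\sigma\in\{-1,+1\}$. The \emph{$\sigma$-insertion in $I$} is the following random modification of $\omega$. Choose $U$ uniformly in $I$, independently of everything else. If $\sigma_U(\omega)=\sigma$, add the ring $(U,Y_{U-}(\omega))$. Otherwise leave $\omega$ as it is.
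\end{definition}

\begin{lemma}\label{insert}
Let $\omega'$ arise from the Poisson configuration $\omega$ by the $\sigma$-insertion in an interval $I$ of length $L$. Then $|\E\Phi(\omega')-\E\Phi(\omega)|\le L^{-1/2}$ for all measurable $\Phi$ with values in $[0,1]$.
\end{lemma}

\begin{proof}
We use the Mecke equation \cite[Theorem 4.1]{LP}, which states that for measurable $h\ge0$,
$$\E\sum_{(s,f)\in\omega}h(s,f,\omega)=\sum_{f\in E}\int\E h\big(s,f,\omega\cup\{(s,f)\}\big)\,ds.$$
Let $J$ be the number of rings $(s,f)\in\omega$ with $s\in I$, $f=Y_{s-}$ and $\sigma_s=\sigma$, and let $\Lambda=\int_I\one_{\{\sigma_s=\sigma\}}\,ds$. Adding a ring at time $s$ alters neither $Y_{s-}$ nor $\sigma_s$, so
$$\E[\Phi(\omega)J]=\int_I\E\big[\Phi\big(\omega\cup\{(s,Y_{s-})\}\big)\,\one_{\{\sigma_s=\sigma\}}\big]\,ds.$$
It follows that $\E\Phi(\omega')-\E\Phi(\omega)=L^{-1}\,\E[\Phi(\omega)(J-\Lambda)]$. Since $\Lambda$ is the compensator of $J$, we have $\E(J-\Lambda)^2=\E\Lambda\le L$, and the Cauchy--Schwarz inequality finishes the proof.
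\end{proof}

\begin{proof}[Proof of Proposition \ref{amp}]
Fix $c_1\in(c,\lambda)$ and set
$$n=\epsilon T,\qquad W=\frac{n}{4D},\qquad h=\big(4\log(2D)+2\big)\,n,\qquad T'=T-W-2h.$$
Choose $\epsilon\in(0,1)$ so small that $T'\ge T/2$ and
$$c_1\,T'/T-\epsilon\,\big(\log2+3\log(1/m)\big)>c.$$
Neither condition involves $T$. Put $M=Ke^{cT}$. For $T$ large enough, uniformly in $K\ge e^{\beta T}$, we have $n\ge1$ and
\begin{equation}\label{sizes}
K2^{-n}>\theta,\qquad \mu K2^{-n}m^{3n}e^{c_1T'}\ge4M,\qquad C_0\,e^{(2\mu D+1)T}\le M.
\end{equation}

\smallskip\noindent\emph{Step 1: the dual profile.}
Let $o$ be an endpoint of $e_0$ and $y$ an endpoint of $e$ at distance at most $n$ from each other. Let $\mathcal A$ be the event that
\begin{enumerate}[(i)]
\item $p_{W,W+h}(x,o)\ge m^{2n}$ for all $x$ within distance $2n$ of $o$,
\item $p_{W+h,T-h}(o,o)\ge e^{c_1T'}$,
\item $p_{T-h,T}(o,y)\ge m^n$,
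\item $|\xi_0|\le e^{(2\mu D+1)T}$.
\end{enumerate}
At most $D^{2n+1}$ vertices appear in (i), and $D^{2n+1}2^{2n}e^{-h/2}=De^{-n}$. Lemma \ref{weights}, with $b$ belonging to $c_1$, and Markov's inequality for (iv) thus give
\begin{equation}\label{Ac}
\Prob(\mathcal A^c)\le(D+1)e^{-n}+e^{-bT/2}+2e^{-T}.
\end{equation}
On $\mathcal A$, (\ref{super}) and the monotonicity of $\xi$ yield, for all $s\le W$ and all $x$ within distance $2n$ of $o$,
\begin{equation}\label{xi}
\xi_s(x)\ge m^{3n}e^{c_1T'}\qquad\text{and}\qquad C_0|\xi_s|\le M.
\end{equation}

\smallskip\noindent\emph{Step 2: a monotone chain.}
Let $k=\lfloor W^{1/5}\rfloor$, and cut $(0,W]$ into consecutive intervals $I_1,\dots,I_k$ of length $L=W/k\ge k^4$. Fix $\sigma\in\{-1,+1\}$. Put $\omega_0=\omega$, and let $\omega_j$ arise from $\omega_{j-1}$ by the $\sigma$-insertion in $I_j$, at the uniform time $U_j$. Write $X_j$ for the value of $g_T(e)$ under $\omega_j$, and $\mathcal I_j$ for the event that a ring is added at stage $j$. Outside $\mathcal I_j$ we have $X_j=X_{j-1}$.

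Suppose that $\omega\in\mathcal A$ and that $\mathcal I_j$ occurs. Let $f$ be the edge of the added ring and $g$ the value of $g_{U_j-}(f)$ under $\omega_{j-1}$. At most $n$ steps have been made before $U_j$, so both endpoints of $f$ are within distance $n+1\le2n$ of $o$. By Lemma \ref{track}, $\sigma g\ge K2^{-n}>\theta$. The added ring is thus repulsive, and the configurations $\zeta_{U_j}$ under $\omega_j$ and under $\omega_{j-1}$ differ by exactly $\mu g\one_f$.

All earlier insertions precede $U_j$. After time $U_j$, both $\omega_j$ and $\omega_{j-1}$ therefore coincide with $\omega$, and all three have the same dual profile $\xi_{U_j}$. We apply Lemma \ref{dual} with $s=U_j$ to both of them. With (\ref{sizes}) and (\ref{xi}), this gives
$$\sigma\,(X_j-X_{j-1})\ \ge\ \mu\,\sigma g\,\xi_{U_j}(f)-2C_0|\xi_{U_j}|\ \ge\ 4M-2M=2M.$$

On $\mathcal A$, the sequence $(\sigma X_j)$ is consequently non-decreasing. If $|X_{j-1}|<M$ and $\mathcal I_j$ occurs, then $\sigma X_i>M$ for all $i\ge j$. So this can happen for at most one $j$, and
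\begin{equation}\label{chain}
\sum_{j=1}^k\Prob\big(\{|X_{j-1}|<M\}\cap\mathcal I_j\big)\le1+k\,\Prob(\mathcal A^c).
\end{equation}

\smallskip\noindent\emph{Step 3: back to the original law.}
Applying the same random modification to two laws does not increase their total variation distance. By Lemma \ref{insert} and the triangle inequality, the law of $\omega_{j-1}$ is therefore within $kL^{-1/2}\le1/k$ of the law of $\omega$. Let $\mathcal B$ be the event that $|g_T(e)|<M$ under $\omega$. Since $U_j$ is independent of $\omega_{j-1}$ and of $\omega$, (\ref{chain}) implies
$$\sum_{j=1}^k\Prob\big(\mathcal B\cap\{\sigma_{U_j}(\omega)=\sigma\}\big)\le2+k\,\Prob(\mathcal A^c).$$
Add these inequalities for $\sigma=+1$ and $\sigma=-1$. On $\{N_W\le n\}$ none of the $\sigma_{U_j}(\omega)$ vanishes, so
$$\Prob(\mathcal B)\le\frac4k+2\,\Prob(\mathcal A^c)+\Prob(N_W>n).$$
The first term is of order $T^{-1/5}$. The other two are exponentially small in $T$, by (\ref{Ac}) and Lemma \ref{track}. All these bounds are uniform in $K$, $e_0$, $e$ and the starting configuration, so their sum is at most $T^{-1/6}$ for $T$ beyond some $T_*$.
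\end{proof}

\section{On the long-term behavior}\label{longsec}

We now return to i.i.d.\ uniform initial opinions. Proposition \ref{amp} covers a period of time proportional to the logarithm of the gap. When it is applied repeatedly, these periods grow geometrically, and the probabilities of failure can be summed.

\begin{theorem}\label{main}
Let $G$ be an infinite, connected, bipartite graph of bounded degree. Let $\theta\in(0,2)$, $\mu_-\in[0,\frac12]$ and $\mu_+>0$, and put $\lambda=\lambda(G,\mu_+)\ge\log(1+\mu_+)$. For every edge $\langle x,y\rangle$ and every $c<\lambda$,
$$\lim_{t\to\infty}\Prob\big(|\eta_t(x)-\eta_t(y)|\ge e^{ct}\big)=1.$$
Moreover, almost surely every edge satisfies
$$\limsup_{t\to\infty}\frac1t\log|\eta_t(x)-\eta_t(y)|\ge\lambda.$$
In particular, weak consensus has probability $0$.
\end{theorem}

\begin{proof}
Fix $e=\langle x,y\rangle$ and $c\in(0,\lambda)$, and take $\epsilon,T_*$ from Proposition \ref{amp}. For a number $a_0\ge\max\{c,3\beta T_*\}$, define $t_0=1$ and
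$$T_k=\frac{a_k}{3\beta},\qquad t_{k+1}=t_k+T_k,\qquad a_{k+1}=a_k+cT_k.$$
Then $a_k=a_0+c(t_k-1)$ and $T_{k+1}=(1+\frac{c}{3\beta})\,T_k$. Hence $\delta:=\sum_{k\ge0}T_k^{-1/6}$ tends to $0$ as $a_0\to\infty$.

First we need one large gap. Choose infinitely many edges at mutual distance at least $3$. For each of them, consider the event that its initial gap exceeds $\theta$, that it rings at least $r$ times in $[0,1]$, and that no adjacent edge rings in $[0,1]$. These events are independent. Because $\theta<2$, their probabilities are bounded away from $0$ for fixed $r$. Each of them produces a gap of at least $\theta(1+2\mu)^r$ at time $1$. Taking $r$ large, we see that almost surely there is an edge with a gap of at least $e^{a_0}$ at time $1$. Let $e_0$ be the first such edge in a fixed enumeration of $E$.

Let $\mathcal S_k$ be the event that $|g_{t_i}(e_0)|\ge e^{a_i}$ for all $i\le k$. By the Markov property at time $t_k$ and Proposition \ref{amp}, with $K=e^{a_k}$, $T=T_k$ and target edge $e_0$, we have $\Prob(\mathcal S_k\setminus\mathcal S_{k+1})\le T_k^{-1/6}$. So all the $\mathcal S_k$ occur with probability at least $1-\delta$.

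Now let $t\in[t_{k+1},t_{k+2}]$ and $T=t-t_k$. As $c<\beta$, we have $T_k\le T\le3T_k$, and hence $e^{a_k}\ge e^{\beta T}$. Also $a_k+cT=a_0+c(t-1)\ge ct$. Proposition \ref{amp}, this time with target edge $e$, shows that
\begin{equation}\label{last}
\Prob\big(\mathcal S_k\cap\{\operatorname{dist}(e_0,e)\le\epsilon T_k\}\cap\{|g_t(e)|<e^{ct}\}\big)\le T_k^{-1/6}.
\end{equation}
The distance between $e_0$ and $e$ is almost surely finite, so
$$\limsup_{t\to\infty}\Prob\big(|g_t(e)|<e^{ct}\big)\le\delta.$$
Applying the Borel--Cantelli lemma to (\ref{last}) with $t=t_{k+1}$, we also find that, with probability at least $1-\delta$, $|g_{t_k}(e)|\ge e^{ct_k}$ for all large $k$. Letting $a_0\to\infty$ and then $c\uparrow\lambda$ proves both claims.
\end{proof}

On the lattice, the lower bound just obtained is the true rate.

\begin{theorem}\label{lattice}
Let $G=\Z^d$ with $d\ge1$, and let $\theta\in(0,2)$, $\mu_-\in[0,\frac12]$ and $\mu_+>0$. For all neighbors $x,y$,
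$$\frac1t\log|\eta_t(x)-\eta_t(y)|\longrightarrow\lambda\quad\text{in probability as }t\to\infty.$$
The constant $\lambda$ depends only on $d$ and $\mu_+$, and $2d\log(1+\mu_+)\le\lambda\le4d\mu_+$.
\end{theorem}

For the proof we need to know that on $\Z^d$ the total content of the linear procedure grows no faster, on the exponential scale, than the content of its starting point.

\begin{lemma}\label{total}
On $\Z^d$, let $Z_t=\sum_zp_{0,t}(0,z)$. Then $t^{-1}\log Z_t\to\lambda$ in probability.
\end{lemma}

\begin{proof}
Let $R_t$ be the largest distance from $0$ of a vertex $z$ with $p_{0,t}(0,z)>0$. By (\ref{range}), $\E R_t=O(1+t)$. Put $\psi(t)=\E\log\max_zp_{0,t}(0,z)$, which is finite by (\ref{mass}). Since $Z_t\le(2R_t+1)^d\max_zp_{0,t}(0,z)$, Jensen's inequality gives
\begin{equation}\label{Zmax}
\E\log Z_t\le\psi(t)+O\big(\log(2+t)\big).
\end{equation}

We claim that $\psi(t)\le\lambda t$ for every $t>0$. Let $S_0=0$ and, given $S_{i-1}$, choose $S_i$ uniformly among the maximizers of $z\mapsto p_{(i-1)t,it}(S_{i-1},z)$. The pairs
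$$\big(S_i-S_{i-1},\ \log p_{(i-1)t,it}(S_{i-1},S_i)\big),\qquad i\ge1,$$
are i.i.d.\ and integrable. The first component has mean $0$ by the reflection symmetry of $\Z^d$, and the second has mean $\psi(t)$. The law of large numbers and (\ref{super}) show that, almost surely,
$$\|S_j\|_1=o(j)\qquad\text{and}\qquad\log p_{0,jt}(0,S_j)\ge j\,\psi(t)-o(j).$$

Fix $\delta>0$. By Lemma \ref{weights}(c), applied conditionally on $S_j$, we have $p_{jt,j(t+\delta)}(S_j,0)\ge m^{\|S_j\|_1}$ with probability tending to $1$. Consequently,
$$\frac1j\log p_{0,j(t+\delta)}(0,0)\ge\psi(t)-\delta$$
with probability tending to $1$. The left-hand side is non-negative. Its expectation is at most $\lambda(t+\delta)$, by transitivity and the definition of $\lambda$. So $\psi(t)-\delta\le\lambda(t+\delta)$, and the claim follows on letting $\delta\to0$.

By (\ref{Zmax}) we now have $\limsup_{t\to\infty}t^{-1}\,\E\log Z_t\le\lambda$. On the other hand, $Z_t\ge p_{0,t}(0,0)\ge1$, so Lemma \ref{weights}(b) implies $\E(\lambda-t^{-1}\log Z_t)^+\to0$. Together these give $\E|t^{-1}\log Z_t-\lambda|\to0$.
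\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
The lower bound is Theorem \ref{main}, and the estimates for $\lambda$ are Lemma \ref{weights}(a). For the upper bound, use Lemma \ref{dual} with $e=\langle x,y\rangle$, $T=t$ and $s=0$. As the initial opinions lie in $[-1,1]$,
$$|\eta_t(x)-\eta_t(y)|\le(1+C_0)\,|\xi_0|.$$
By time reversal, $|\xi_0|$ is the sum of two random variables, each distributed like $Z_t$. Lemma \ref{total} now shows that, for every $c>\lambda$, the gap exceeds $e^{ct}$ with probability tending to $0$.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The uniform distribution plays no special role. Theorem \ref{main} holds for all i.i.d.\ initial opinions such that two of them differ by more than $\theta$ with positive probability. Theorem \ref{lattice} holds if they are bounded as well. Without the first condition no ring is ever repulsive, so it cannot be dropped.

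\item Bipartiteness is what makes the dual weights non-negative. We used this both for their growth and for the monotonicity of the chain in Section \ref{ampsec}. Our results therefore cover all $\Z^d$, the hexagonal lattice and all infinite trees of bounded degree, but not graphs with odd cycles, such as the triangular lattice. We also do not know whether the limit in Theorem \ref{lattice} holds almost surely.

\item For $\mu_->0$ and $\theta\in(\frac32,2)$, the model on $\Z^d$ reaches weak consensus when $\mu_+=0$, by \cite{HH}. By Theorem \ref{lattice}, every $\mu_+>0$ destroys this phase, in every dimension. Our arguments need $\mu_+>0$ and say nothing about the critical value of the original Deffuant model for $d\ge2$.
\end{enumerate}
\end{remark}

\end{document}
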